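# Short proofs for hitting times and singular values of non-reversible random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Belle and Klimovsky recently proved a singular value formula for hitting times, laws of large numbers for hitting times on the directed Erdős–Rényi graph, and a semicircle law for the singular values of the generator. We give short proofs of all three theorems. The main new step is to stop the walk on a pair of vertices, which reduces the concentration of hitting times to the scalar Chernoff bound. We use no generalised inverse, no spectral norm estimate and no counting of walks, and we do not need the Cooper–Frieze theorem on the stationary distribution. The proofs also give stronger statements. For example, Kemeny's constant is $n-2+O_{\mathbb P}(1/np)$ throughout the range $np\gg\log n$.

## 1. Introduction

Let $P$ be an irreducible stochastic matrix on $[n]$, with stationary distribution $\pi$, and put $L=I-P$. Let $T_j\ge0$ be the first time the chain is at $j$, and set
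$$H_{ij}=\mathbf E_iT_j,\qquad H^i=\sum_j\pi_jH_{ij}.$$
The number $H^i$ is Kemeny's constant. We write $\mathbf 1$ for the all-ones vector, $J=\mathbf 1\mathbf 1^t$, $|x|$ for the Euclidean norm, and $P_i$ for row $i$ of $P$. Singular values $\sigma_k$, and eigenvalues $\lambda_k$ of symmetric matrices, are listed in non-increasing order.

The random digraph $G=\vec G(n,p)$ contains each arc $i\to k$, $i\ne k$, independently with probability $p>0$. Let $A$ be its adjacency matrix, let $d_i$ be its out-degrees, and put $d=np$. The simple random walk has $P_{ik}=A_{ik}/d_i$. If $d_i=0$, we take $P_i$ to be uniform on the other vertices. With this convention **the rows of $P$ are independent**. The convention has no effect when $G$ is strongly connected, which has probability $1-o(1)$ if $d\gg\log n$.

### Known results

Van Belle and Klimovsky [1, Theorems 1.1–1.3] prove the following.

**I.** The expansion of $H_{ij}$ stated as Theorem 1 below. As they explain, it is the Moore–Penrose case of Hunter's generalised inverse formula [10].

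**II.** Laws of large numbers on $\vec G(n,p)$ for $d\gg\log n$. Put
$$B(\epsilon)=4ne^{-\epsilon^2d/3600}+2ne^{-\epsilon^2d/9000}.$$

- (a) $\mathbb P(|H^i/n-1|>\epsilon)\le B(\epsilon)$ for $0<\epsilon\le1$ and $n\ge300/\epsilon$.
- (b) $H^i-(n-2)\to0$ in probability, provided $d\ge n^\delta$ for a fixed $\delta>0$.
- (c) $\mathbb P(\max_{i\ne j}|\pi_jH_{ij}-1|>\epsilon)\le B(\epsilon)$ for $0<\epsilon\le1$ and $n\ge300/\epsilon^2$.
- (d) For $\epsilon>0$, $\epsilon'=\min\{\epsilon,1\}/4$ and $n\ge300/\epsilon'^2$,
$$\mathbb P\Big(\max_{i\ne j}|H_{ij}/n-1|>\epsilon\Big)\le B(\epsilon')+\mathbb P\Big(\max_j|n\pi_j-1|\ge\epsilon'\Big)\longrightarrow0 .$$

**III.** The semicircle law of Theorem 4 below, under the assumptions $d\gg\log n$ and $\limsup p<1$.

The last probability in II(d) has no explicit bound in [1]. It is handled by a theorem of Cooper and Frieze [7], whose long proof analyses breadth-first search trees and works down to the connectivity threshold. In the dense setting of a fixed edge-weight law, a short proof that $\pi$ is nearly uniform is given in [4]. I know of no proofs of II or III other than those in [1].

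### Results

**Theorem 1.** *Let $P$ be irreducible, and let $L=\sum_k\sigma_ku_kv_k^t$ be a singular value decomposition. Then*
$$H_{ij}=\sum_{k=1}^{n-1}\frac{v_{ki}-v_{kj}}{\sigma_k}\Big(u_k^t\mathbf 1-\frac{u_{kj}}{\pi_j}\Big).$$

**Theorem 2.** *Let $n\ge2$ and $0<\nu\le1/20$. With probability at least $1-8n^2e^{-\nu^2d/4}$, the digraph $G$ is strongly connected and, for all $i\neq j$,*
$$|\pi_jH_{ij}-1|\le6\nu,\qquad |n\pi_j-1|\le13\nu,\qquad \Big|\frac{H_{ij}}n-1\Big|\le55\nu,\qquad\Big|\frac{H^i}n-1\Big|\le7\nu .$$

**Theorem 3.** *If $d\ge16$ and $0<t\le2$, then*
$$\mathbb P\Big(G\text{ is strongly connected and }\Big|H^i-\frac{(n-1)^2}{n}\Big|>t\Big)\le\frac{48}{td}.$$

**Theorem 4.** *Suppose that $np(1-p)\to\infty$, and put $\kappa=\sqrt{2d/(1-p)}$. Then $\frac1n\sum_k\delta_{\kappa(\sigma_k(L)-1)}$ converges weakly in probability to the semicircle law on $[-2,2]$.*

Theorem 1 is I, and Theorem 4 contains III. Theorems 2 and 3 contain II, including its constants. Indeed, take $\nu=\epsilon/20$. Since $\min\{1,x\}\le\sqrt x$, the failure probability in Theorem 2 is at most
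$$3ne^{-\epsilon^2d/3200}\le B(\epsilon).$$
This gives (a) and (c). Taking $\nu=\epsilon'/20$ gives the inequality in (d) without its last term, and also bounds that term by $B(\epsilon')$. Finally, $(n-1)^2/n=n-2+1/n$, so Theorem 3 gives (b) for all $d\gg\log n$, with a rate.

### What is new

The main contribution is the proofs.

| Statement | Ingredients in [1] | Ingredients here |
|---|---|---|
| I | First-step equation, solved by the Moore–Penrose inverse and then normalised | First-step equation, paired with $u_k$ |
| II(a), (c) | Chernoff and matrix Bernstein bounds, $\ell^2$ estimate for $\pi$, group inverse, Neumann series | Chernoff bound, with two rows left out |
| II(d) | The above and the Cooper–Frieze theorem | Chernoff bound, with one vertex left out |
| II(b) | Norm bounds, truncated trace series, moments of closed walk counts | Second moments of minors |
| III | Matrix Bernstein, expansion of $L^tL$, rank and Frobenius perturbation bounds, Taylor expansion, Wigner's theorem | Two eigenvalue comparisons, Wigner's theorem |

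The original proof of I is already short, and the gain there is small. The substantial simplifications are in II and III. The statements improve in three ways: II(d) becomes fully explicit, II(b) no longer needs polynomial degree, and III needs only $np(1-p)\to\infty$.

The proofs of Theorems 1–3 use only elementary linear algebra and probability. The proof of Theorem 4 also cites Lidskii's inequality and, as does [1], Wigner's theorem.

## 2. The first-step equation and Theorem 1

Fix $j$ and let $h=(H_{ij})_{i\in[n]}$. Conditioning on the first step gives $(Lh)_i=1$ for $i\ne j$. The relation $\pi^tLh=0$ determines the remaining coordinate. We obtain the classical identity [11]
$$Lh=\mathbf 1-e_j/\pi_j. \tag{1}$$

**Proof of Theorem 1.** By the maximum principle, $\ker L=\mathbb R\mathbf 1$. So $v_n$ is constant, and $\sigma_k>0$ for $k<n$. Multiplying (1) by $u_k^t$ gives
$$\sigma_k\,v_k^th=u_k^t\mathbf 1-u_{kj}/\pi_j .$$
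Substitute this into $H_{ij}=h_i-h_j=\sum_{k<n}(v_{ki}-v_{kj})\,v_k^th$. ∎

## 3. Proof of Theorem 2

By (1), for $i\neq j$,
$$H_{ij}-1/\pi_j=(Ph)_i-(Ph)_j. \tag{2}$$
The right side is the difference of two random averages of $h$. It would clearly be small if $h$ were independent of rows $i$ and $j$. That is false, but $h$ is a nonnegative combination of two vectors that are independent of these rows, and this is enough.

Put $\beta=e^{-\nu^2d/4}$. We may assume $8n^2\beta<1$. Then $\nu^2n\ge\nu^2d>8$, so
$$\eta:=\nu+1/n\le1.01\,\nu .$$

We use one concentration inequality. Let $\xi_k$ be at most $n$ independent Bernoulli$(p)$ variables, and let $w$ be a real vector independent of them. Then
$$\mathbb P\Big(\Big|\sum_kw_k(\xi_k-p)\Big|>\nu d\,\|w\|_\infty\Big)\le2\beta. \tag{3}$$
To see this, condition on $w$ and scale it so that $\|w\|_\infty=1$. For $|t|\le1$,
$$\mathbb E e^{tw_k(\xi_k-p)}\le\exp\big(p(e^{tw_k}-1-tw_k)\big)\le e^{pt^2}.$$
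Now apply Markov's inequality with $t=\pm\nu/2$.

### Step 0: connectivity and degrees

If $G$ is not strongly connected, some nonempty proper vertex set has no outgoing arc. This has probability at most
$$\sum_{k=1}^{n-1}\binom nk(1-p)^{k(n-k)}\le2\sum_{k\ge1}(ne^{-d/2})^k\le4n\beta .$$
By (3) with all weights equal to $1$, outside an event of probability at most $2n\beta$ we have
$$|d_i-d|\le\eta d\qquad\text{for all }i. \tag{4}$$

We discard these two bad events, and two more below. All their probabilities are computed under the original law, without conditioning.

### Step 1: leave out two rows

For each ordered pair $i\ne j$, define vectors $a$ and $b$ by
$$a_k=\mathbf E_k\min\{T_i,T_j\},\qquad b_k=\mathbf P_k(T_i<T_j).$$
If $a$ has an infinite entry, replace $a$ by $0$. This does not happen when $G$ is strongly connected. A walk stopped on $\{i,j\}$ never uses an arc leaving $i$ or $j$. Hence **$a$ and $b$ are independent of rows $i$ and $j$ of $A$**.

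Let $w\in\{a,b\}$ and $\ell\in\{i,j\}$, and put $\bar w=\frac1n\sum_kw_k$. Since $w\ge0$, we have $|w_k-\bar w|\le\|w\|_\infty$. Also $\sum_{k\ne\ell}(w_k-\bar w)=\bar w-w_\ell$. So (3) gives
$$\Big|\sum_kA_{\ell k}(w_k-\bar w)\Big|\le(\nu d+p)\|w\|_\infty=\eta d\,\|w\|_\infty$$
for all choices of $i,j,w,\ell$, outside an event of probability at most $8n(n-1)\beta$. Discard this event. Dividing by $d_\ell$ and using (4), we get
$$|(Pw)_\ell-\bar w|\le\frac{\eta}{1-\eta}\|w\|_\infty\le1.1\,\nu\|w\|_\infty. \tag{5}$$

By the strong Markov property, the vector $h=(H_{kj})_k$ equals $a+H_{ij}b$. Put $M=\max_kH_{kj}$. Then $\|a\|_\infty\le M$ and $\|b\|_\infty=1$, so (2) and (5) give
$$|H_{ij}-1/\pi_j|\le2.2\,\nu\,(\|a\|_\infty+H_{ij})\le4.4\,\nu M\qquad(i\ne j).$$
Choosing $i$ with $H_{ij}=M$ shows that $\pi_jM\le1/(1-4.4\nu)$. Therefore
$$|\pi_jH_{ij}-1|\le\frac{4.4\,\nu}{1-4.4\,\nu}\le6\nu\qquad\text{for all }i\ne j. \tag{6}$$

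### Step 2: leave out one vertex

The use of a leave-one-out chain to estimate a stationary distribution entrywise follows Chen, Fan, Ma and Wang [5]. Here the required perturbation bound comes directly from (1) and (6), through an identity of the type used by Cho and Meyer [6].

For each $j$, let $P'$ be the transition matrix of the walk on $G-j$. Choose a stationary distribution $\mu=\mu^{(j)}$ of $P'$ by a fixed rule, and put $\mu_j=0$. We do not need $P'$ to be irreducible. The vector $\mu$ is independent of column $j$ of $A$. So by (3), after discarding an event of probability at most $2n\beta$,
$$\Big|\frac1d\sum_i\mu_iA_{ij}-\frac1n\Big|\le\nu\|\mu\|_\infty\qquad\text{for every }j. \tag{7}$$
Put $s_j=\sum_i\mu^{(j)}_iP_{ij}$ and $s=\max_js_j$.

Deleting $j$ can only increase the other transition probabilities, so $P_{ik}\le P'_{ik}$ for $i,k\ne j$. Hence $r_\ell:=(\mu^tL)_\ell\ge0$ for $\ell\ne j$. Also $(\mu^tL)_j=-s_j$, and $L\mathbf 1=0$ gives $\sum_{\ell\ne j}r_\ell=s_j$. Multiply (1), with target $k$, by $\pi_k\mu^t$ to get
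$$\pi_k-\mu_k=\sum_{\ell\ne j}r_\ell\,\pi_kH_{\ell k}-s_j\,\pi_kH_{jk}. \tag{8}$$
For $k=j$, equations (8) and (6) give
$$|\pi_j-s_j|\le6\nu s_j. \tag{9}$$
This holds for every $j$, so $\|\pi\|_\infty\le1.3\,s$. For general $k$, dropping the nonnegative sum in (8) gives
$$\mu_k\le\pi_k+1.3\,s_j\le2.6\,s .$$

By (4), the sum $\frac1d\sum_i\mu_iA_{ij}=\sum_i\mu_iP_{ij}\,d_i/d$ is within $\eta s$ of $s_j$. So (7) gives
$$|s_j-1/n|\le(\eta+2.6\,\nu)s\le4\nu s .$$
Maximising over $j$ shows that $ns\le1/(1-4\nu)\le5/4$. Together with (9), this gives
$$|n\pi_j-1|\le10\nu\,ns\le13\nu. \tag{10}$$

### Conclusion

By (6) and (10),
$$\Big|\frac{H_{ij}}n-1\Big|=\frac{|\pi_jH_{ij}-n\pi_j|}{n\pi_j}\le\frac{19\nu}{1-13\nu}\le55\nu .$$
Summing (6) over $j\ne i$ gives $|H^i/n-1|\le6\nu+1/n\le7\nu$. The discarded events have total probability at most
$$\big(4n+2n+8n(n-1)+2n\big)\beta=8n^2\beta .\qquad∎$$

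## 4. Proof of Theorem 3

This section and the next do not use Section 3. They share one moment bound. We have $|P_i|^2=1/d_i$ if $d_i\ge1$, and in all cases $|P_i|^2\le2/(d_i+1)$. Since $d_i$ is Binomial$(n-1,p)$,
$$\mathbb E|P_i|^2\le\mathbb E\frac2{d_i+1}=\frac{2\,(1-(1-p)^n)}{np}\le\frac2d. \tag{11}$$

We express Kemeny's constant through a characteristic polynomial, and bound its coefficients by the orthogonality of principal minors. The latter device was used for spectral radii by Bordenave, Chafaï and García-Zelada [3]. See Coste [8] for characteristic polynomials of random digraphs.

By symmetry, $\mathbb EP=(J-I)/(n-1)$. Put
$$\alpha=\frac{n-1}n,\qquad X=\alpha(P-\mathbb EP),\qquad f(z)=\det(I-zX)=\sum_{k=0}^nc_kz^k .$$
The rows of $X$ are independent and centred, and $X\mathbf 1=0$. We have $c_0=1$. Since there are no loops, $c_1=-\operatorname{Tr}X=0$.

**An exact formula.** Suppose that $G$ is strongly connected, and put $Z=H\operatorname{diag}(\pi)$. By (1), $LZ=\mathbf 1\pi^t-I$. Thus $LZ\mathbf 1=0$, so the vector $Z\mathbf 1=(H^i)_i$ equals $K\mathbf 1$ for some number $K$. Hence $Z$ acts on the quotient $V=\mathbb R^n/\mathbb R\mathbf 1$, where it equals $-L^{-1}$. Since $Z$ has zero diagonal,
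$$0=\operatorname{Tr}Z=K-\operatorname{Tr}_V(L^{-1}).$$
This is the classical trace formula for Kemeny's constant.

Now $\alpha L=I-X-J/n$, so $I-X$ acts as $\alpha L$ on $V$. It also fixes $\mathbf 1$. It is therefore invertible, and
$$K=\alpha\big(\operatorname{Tr}(I-X)^{-1}-1\big)=\frac{(n-1)^2}n-\alpha\,\frac{f'(1)}{f(1)}. \tag{12}$$
The last step uses $\operatorname{Tr}(I-X)^{-1}=n-f'(1)/f(1)$, which follows by factoring $f$ over the eigenvalues of $X$.

**The coefficients are small.** The $n-1$ off-diagonal entries of row $i$ of $X$ are exchangeable and sum to zero. If their variance is $\tau$, their pairwise covariance is therefore $-\tau/(n-2)$. By (11), $(n-1)\tau\le2/d$. Since $n\ge d\ge16$, every fixed vector $w$ satisfies
$$\mathbb E\Big(\sum_kX_{ik}w_k\Big)^2=\frac{\tau}{n-2}\Big((n-1)\sum_{k\ne i}w_k^2-\Big(\sum_{k\ne i}w_k\Big)^2\Big)\le\frac4{nd}\,|w|^2 .$$
Expand a minor of $X$ along one row. The cofactors are independent of that row. By induction on $k$, every $k\times k$ minor therefore has second moment at most $k!\,(4/(nd))^k$.

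The coefficient $c_k$ is $(-1)^k$ times the sum of the principal $k\times k$ minors. Two distinct such minors are orthogonal in $L^2$, because one of them is linear in a centred row that the other does not involve. Hence
$$\mathbb Ec_k^2\le\binom nk\,k!\,\Big(\frac4{nd}\Big)^k\le\Big(\frac4d\Big)^k .$$

Put $R=\sum_{k\ge2}k|c_k|$. Since $\sum_{k\ge2}kx^k\le6x^2$ for $0\le x\le1/2$, taking $x=2/\sqrt d$ gives $\mathbb ER\le24/d$. Moreover, $|f'(1)|\le R$ and $|f(1)-1|\le R/2$. So if $R\le t/2\le1$, the last term of (12) has absolute value at most $t$. By Markov's inequality, $\mathbb P(R>t/2)\le48/(td)$. ∎

## 5. Proof of Theorem 4

Write $\operatorname{Re}M=(M+M^t)/2$. Let $\|M\|_F$ be the Frobenius norm and $\|M\|_*=\sum_k\sigma_k(M)$ the trace norm. We cite two textbook results.

* **Lidskii's inequality** [12, §III.4]. For real symmetric matrices $M$ and $N$,
$$\sum_k|\lambda_k(M)-\lambda_k(N)|\le\|M-N\|_*.$$
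* **Wigner's theorem** [2, Theorem 2.9]. Let $W_n$ be real symmetric $n\times n$ matrices with zero diagonal. Suppose that the entries above the diagonal are independent, centred, of variance $1/n$, and bounded in absolute value by a deterministic sequence tending to $0$. Then the empirical eigenvalue distribution converges weakly in probability to the semicircle law on $[-2,2]$.

The version in [2] has diagonal variance $1/n$. Adding independent signs $\pm n^{-1/2}$ to the diagonal moves each eigenvalue by at most $n^{-1/2}$, which gives the form above.

**From singular values to eigenvalues.** For a unit vector $x$ we have $x^tLx\le|Lx|$. The min–max principle thus gives $\lambda_k(\operatorname{Re}L)\le\sigma_k(L)$, an inequality of Fan and Hoffman [9]. All the differences have the same sign, so we can sum them by taking a trace. Using $\sigma\le(1+\sigma^2)/2$,
$$\sum_k|\sigma_k(L)-\lambda_k(\operatorname{Re}L)|=\sum_k\sigma_k(L)-\operatorname{Tr}L\le\frac{n+\|L\|_F^2}2-\operatorname{Tr}L=\frac{\|P\|_F^2}2. \tag{13}$$
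By (11), the right side has mean at most $n/d$.

**Removing the degrees and the mean.** Put $Y=(A-\mathbb EA)/d$, so that
$$P-Y=(P-A/d)+(J-I)/n .$$
The last matrix has trace norm at most $2$. Row $i$ of $P-A/d$ is $(1-d_i/d)P_i$, and
$$\mathbb E(1-d_i/d)^2=\frac{(n-1)p(1-p)+p^2}{d^2}\le\frac1d .$$
By the triangle inequality, the trace norm of a matrix is at most the sum of the lengths of its rows. The Cauchy–Schwarz inequality and (11) now give
$$\mathbb E\|\operatorname{Re}(P-Y)\|_*\le\mathbb E\|P-Y\|_*\le\sqrt2\,n/d+2\le4n/d. \tag{14}$$

**Conclusion.** Put $W=-\kappa\operatorname{Re}Y$. Since $\operatorname{Re}L=I-\operatorname{Re}P$, the bounds (13), (14) and Lidskii's inequality give
$$\mathbb E\,\frac1n\sum_k\big|\kappa(\sigma_k(L)-1)-\lambda_k(W)\big|\le\frac{5\kappa}d=5\sqrt{\frac2{np(1-p)}}\longrightarrow0 .$$
So the integrals of any Lipschitz function against the two empirical measures differ by $o(1)$ in probability.

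The matrix $W$ has zero diagonal. Its entries above the diagonal are $-\kappa(A_{ik}+A_{ki}-2p)/(2d)$. They are independent and centred, have variance $1/n$, and are bounded in absolute value by $\kappa/d\to0$. Wigner's theorem completes the proof. ∎
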